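\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\PGSp}{PGSp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GSO}{GSO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\std}{std}
\DeclareMathOperator{\tr}{tr}
\newcommand{\WD}{\mathrm{WD}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\vp}{\varphi}
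\newcommand{\tvp}{\widetilde{\varphi}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\s}{\simeq}

\title[The local Langlands conjecture for $\Sp_{1,1}$]{A short proof of the local Langlands conjecture for the $p$-adic inner form of $\Sp_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Choiy's theorem, which establishes the local Langlands conjecture for the non quasi-split inner form $\Sp_{1,1}$ of $\Sp_4$ over a $p$-adic field. The restriction of an irreducible representation from $\GSp_{1,1}$ to $\Sp_{1,1}$ is governed by the signs with which its self-twisting operators commute. We identify these with the corresponding signs for one irreducible summand of the $L$-parameter. Clifford theory then gives the parameterization of the $L$-packets and all the multiplicities.
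\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to simplify the proof of the local Langlands conjecture (LLC) for the non quasi-split inner form $\Sp_{1,1}$ of $\Sp_4$ over a finite extension $F$ of $\QQ_p$. The conjecture asks for a finite-to-one surjection
\[
\cL:\Pi(\Sp_{1,1})\longrightarrow\Phi(\Sp_{1,1})
\]
from irreducible representations to $L$-parameters. In Arthur's formulation \cite{A06}, it also asks for a bijection
\begin{equation}\label{intro bij}
\Pi_\vp(\Sp_{1,1})\longleftrightarrow\Irr(\cS_{\vp,\mathrm{sc}},\sgn)
\end{equation}
between the fiber over $\vp$ and certain representations of a finite group attached to $\vp$. The notation is explained in Section \ref{prelim}.

Gelbart and Knapp \cite{GK} obtained the $L$-packets of $\SL_n$ by restriction from $\GL_n$, and Gan and Takeda \cite{GTak} obtained those of $\Sp_4$ from $\GSp_4$. For inner forms, restriction can have multiplicities. Labesse and Langlands \cite{LL} found this for the inner form of $\SL_2$, and Hiraga and Saito \cite{HS} treated the inner forms of $\SL_n$. Gan and Tantono \cite{GT} proved the LLC for $\GSp_{1,1}$ by theta correspondence, and Choiy \cite{Ch} then proved it for $\Sp_{1,1}$. He also determined the multiplicities, and discovered that two members of one $L$-packet of $\GSp_{1,1}$ can have the same restriction.

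Given \cite{GT}, the map $\cL$ is easy to define, and the work lies in \eqref{intro bij}. Choiy first establishes the LLC for $\SO_{2,2}$, $\SO_{3,3}$ and their inner forms. He then compares their component groups with $\cS_{\vp,\mathrm{sc}}$, by a different argument for each of four types of parameter. Along the way he uses the classification of parameters in \cite{GTak} and Arthur's analysis of finite subgroups of spin groups \cite[Section 9.2]{A13}.

We keep Choiy's starting points, \cite{GT} and \cite{HS}, and his idea of reaching division algebras through the theta correspondence. However, we transport only signs. An irreducible representation $\pi$ of $\GSp_{1,1}$ has an operator $T_\chi$ for each character $\chi$ with $\pi\otimes\chi\s\pi$. These operators commute up to sign, and the signs determine the commuting algebra of $\Sp_{1,1}$ on $\pi$. The proof has three steps.
\begin{itemize}
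\item[1.] Index the $L$-packet of $\GSp_{1,1}$ by the irreducible non-degenerate subspaces $U\subset\CC^4$ of its parameter. Twisting then becomes the permutation action of $\cS_{\vp,\mathrm{sc}}$ on these subspaces.
\item[2.] Show that the member $\pi_U$ and the representation of the Weil--Deligne group on $U$ have the same signs. A multiplicity one lemma reduces this to the corresponding fact for division algebras.
\item[3.] Conclude that the commuting algebra of $\pi_U$ is the span in $\End(U)$ of the stabilizer of $U$, and apply Clifford theory.
\end{itemize}
No LLC for orthogonal groups is needed, and the groups $\cS_{\vp,\mathrm{sc}}$ and their centers are never computed. Choiy's exceptional case is the one in which two subspaces are interchanged. There we also obtain a decomposition under $\cS_{\vp,\mathrm{sc}}\times\Sp_{1,1}(F)$, for the sum of the two members. As in \cite{Ch}, the bijection has no preferred base point, and we make no assertion about local factors.

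The general tools are not new. The algebra of twisting operators is studied in \cite[Chapter 2]{HS} and \cite[Section 3]{ABPS}. Our multiplicity one lemma abstracts the usual Whittaker normalization, and its application to the Weil representation is close to \cite[Proposition 3.3]{GT}. Clifford theory for component groups is used in \cite{Xu, Ch2, AP} to study restriction, assuming the LLC.

Section \ref{prelim} fixes notation, Section \ref{restriction} treats twisting operators, and Section \ref{main} states and proves the theorem. Appendix \ref{app}, which the proof does not need, gives two other routes to the one fact that we quote from \cite{HS}.

\section{Preliminaries}\label{prelim}

\subsection{Basic definitions}
The prime $p$ is arbitrary. Put $\WD_F=W_F\times\SL_2(\CC)$. Let $D_n$ be the central division algebra over $F$ of invariant $1/n$, and let $D=D_2$. By the LLC for $\GL_n$ \cite{HT, He} and the Jacquet--Langlands correspondence, irreducible $n$-dimensional parameters correspond to essentially square-integrable representations of $\GL_n(F)$, and to irreducible representations of $D_n^\times$. Both correspondences are compatible with twisting by characters.

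Let $\tG=\GSp_{1,1}(F)$ be the similitude group of the two-dimensional Hermitian space over $D$. Its similitude character $\lambda:\tG\to F^\times$ is surjective, with kernel $G=\Sp_{1,1}(F)$. The dual of the inclusion $G\subset\tG$ is
\[
\std:\GSp_4(\CC)\longrightarrow\PGSp_4(\CC)\s\SO_5(\CC).
\]
We write $\Pi(\cdot)$ for the set of classes of irreducible smooth representations, and $\Phi(\cdot)$ for the set of classes of relevant $L$-parameters. For $\pi\in\Pi(\tG)$, let $V_\pi$ be its space and $\Pi_\pi(G)$ the set of classes of irreducible constituents of $\pi|_G$.

\subsection{Conjectural structure of $L$-packets}
For $\vp\in\Phi(G)$, let $S\subset\Sp_4(\CC)$ be the preimage of the centralizer of $\vp$ in $\SO_5(\CC)$, and put
\[
\cS=\cS_{\vp,\mathrm{sc}}=S/S^\circ .
\]
The Kottwitz isomorphism attaches to $G$ the non-trivial character $\sgn$ of the center of $\Sp_4(\CC)$. Accordingly, $\Irr(\cS,\sgn)$ is the set of classes of irreducible representations of $\cS$ in which $-1\in S$ acts by $-1$. More generally, if $\epsilon$ is a character of a subgroup of a finite group $B$, then $\Irr(B,\epsilon)$ consists of the irreducible representations in which that subgroup acts by $\epsilon$.

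\subsection{Group structures}\label{groups}
The skew-Hermitian spaces over $D$ of trivial discriminant and of dimensions $2$ and $3$ have the following similitude groups and similitude characters \cite{GT}:
\begin{align*}
\GSO^*_{1,1}(F)&\s (D^\times\times\GL_2(F))/\{(z,z^{-1})\}, &\lambda(x,y)&=\Nrd(x)\det(y),\\
\GSO^*_{3,0}(F)&\s (D_4^\times\times F^\times)/\{(z,z^{-2})\}, &\lambda(x,t)&=\Nrd(x)t^2,
\end{align*}
where $z$ runs over $F^\times$. Let $H$ be either group. The Weil representation of the isometry groups extends to the kernel of
\begin{equation}\label{product}
\tG\times H\longrightarrow F^\times,\qquad (g,h)\mapsto\lambda(g)\lambda(h).
\end{equation}
Let $\Omega_H$ be its compact induction from this kernel to $\tG\times H$ \cite[Section 3]{GT}. As usual, $\theta$ denotes the maximal semisimple quotient of the big theta lift. Thus, for irreducible $\tau$ and $\pi$, the equality $\theta(\tau)=\pi$ says that
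\[
\dim\Hom_{\tG\times H}(\Omega_H,\pi'\boxtimes\tau)=
\begin{cases}1&\text{if }\pi'\s\pi,\\ 0&\text{for every other }\pi'\in\Pi(\tG).\end{cases}
\]
The equality $\theta(\pi)=\tau$ has the same meaning with the two groups interchanged.

\section{Restriction}\label{restriction}

\subsection{Twisting operators}
Let $X$ be the finite group of characters $\chi$ of $F^\times$ with $\chi^2=1$. Each group $J$ considered below has a surjection onto $F^\times$: a similitude character, a determinant, a reduced norm, the reciprocity map or, for a direct product, the product of these. We use it to view characters of $F^\times$ as characters of $J$.

A \emph{twisting operator of degree} $\chi\in X$ for a representation $\pi$ of $J$ is an invertible linear map $T$ on its space such that
\[
T\pi(g)=\chi(g)\pi(g)T\qquad(g\in J).
\]
The degrees that occur form a subgroup $I(\pi)$ of $X$. Suppose that $\pi$ is irreducible. By Schur's lemma, a twisting operator $T_\chi$ of degree $\chi$ is unique up to a scalar, and $T_\chi^2$ is a scalar. Hence
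\[
T_\chi T_\eta=c_\pi(\chi,\eta)\,T_\eta T_\chi,\qquad c_\pi(\chi,\eta)=\pm1\qquad(\chi,\eta\in I(\pi)).
\]
These signs are unchanged if $\pi$ is twisted by a character or replaced by its contragredient. Tensoring operators shows that $c_{\pi\boxtimes\pi'}=c_\pi c_{\pi'}$ on $I(\pi)\cap I(\pi')$. For a subgroup $I\subset I(\pi)$, let $A_I(\pi)$ be the algebra spanned by the $T_\chi$ with $\chi\in I$.

\begin{lm}\label{algebra}
The algebra $A_I(\pi)$ has dimension $|I|$. If $\pi'$ is an irreducible representation, possibly of another group, with $I\subset I(\pi')$ and $c_{\pi'}=c_\pi$ on $I$, then there is an algebra isomorphism $A_I(\pi)\s A_I(\pi')$ which preserves degrees.
\end{lm}
\begin{proof}
The $T_\chi$ are eigenvectors for conjugation by $J$, with distinct characters, so they are linearly independent. Choose a basis $\chi_1,\dots,\chi_k$ of $I$ over $\ZZ/2\ZZ$, and scale $T_i=T_{\chi_i}$ so that
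\[
T_i^2=1,\qquad T_iT_j=c_\pi(\chi_i,\chi_j)T_jT_i .
\]
These relations define an algebra of dimension at most $2^k=|I|$, so they are a presentation of $A_I(\pi)$. The same presentation holds for $A_I(\pi')$.
\end{proof}

We use the following standard facts (\cite[Section 2]{GK}, \cite[Section 2]{Ta}). Every $\sigma\in\Pi(G)$ occurs in the restriction of some $\pi\in\Pi(\tG)$. This restriction is a finite direct sum of irreducible representations. Two members of $\Pi(\tG)$ have a common constituent on $G$ if and only if they differ by a character of $F^\times$.

\begin{lm}\label{commutant}
Let $\pi\in\Pi(\tG)$ and $A=A_{I(\pi)}(\pi)$. Then $A=\End_G(\pi)$. Consequently
\[
V_\pi\s\bigoplus_{\xi}\xi\boxtimes\sigma_\xi ,
\]
where $\xi\mapsto\sigma_\xi$ is a bijection from the classes of simple $A$-modules onto $\Pi_\pi(G)$.
\end{lm}
\begin{proof}
The finite abelian group $\tG/F^\times G\s F^\times/(F^\times)^2$ acts on $\End_G(\pi)$ by conjugation. A non-zero eigenvector intertwines $\pi$ with a twist of $\pi$. It is therefore invertible, and is a twisting operator. This proves the first assertion. The second is the isotypic decomposition of $\pi|_G$.
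\end{proof}

\subsection{A multiplicity one argument}

\begin{lm}\label{mult one}
Let $\Omega$ be a representation of $J$ with pairwise commuting twisting operators $M_\chi$, one for each degree $\chi\in X$. If $\pi$ is irreducible and $\dim\Hom_J(\Omega,\pi)=1$, then $c_\pi=1$.
\end{lm}
\begin{proof}
Let $f$ span $\Hom_J(\Omega,\pi)$, and let $\chi\in I(\pi)$. The non-zero map $T_\chi fM_\chi^{-1}$ is $J$-equivariant, so we may scale $T_\chi$ to have $T_\chi f=fM_\chi$. Since $f$ is surjective and the $M_\chi$ commute, so do the $T_\chi$.
\end{proof}

If $\Omega$ is compactly induced from a closed subgroup of $\ker(J\to F^\times)$, we can take for $M_\chi$ the multiplication of functions on $J$ by $\chi$. We use this twice. First, induce a generic character of the upper unipotent subgroup of $\GL_n(F)$. Essentially square-integrable representations have unique Whittaker models, so
\begin{equation}\label{whittaker}
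c_\tau=1\quad\text{for essentially square-integrable }\tau\in\Pi(\GL_n(F)).
\end{equation}
Second, take $\Omega=\Omega_H$ and the map \eqref{product}. If $\pi\in\Pi(\tG)$ and $\tau\in\Pi(H)$ satisfy $\theta(\tau)=\pi$ or $\theta(\pi)=\tau$, the lemma gives $c_{\pi\boxtimes\tau}=1$. That is,
\begin{equation}\label{theta}
c_\pi=c_\tau\quad\text{on }I(\pi)\cap I(\tau).
\end{equation}

\subsection{Division algebras}
The following consequence of \cite{HS} is all that we need from that work.

\begin{pro}\label{division}
Let $n\in\{2,4\}$, and let $\tau\in\Pi(D_n^\times)$ have parameter $\phi$. Then $I(\tau)=I(\phi)$ and $c_\tau=c_\phi$.
\end{pro}
\begin{proof}
The first equality is compatibility with twisting. For the second we may twist $\tau$ to be unitary. Let $C$ be the finite group of elements of $\SL_n(\CC)$ which intertwine $\phi$ with a twist of $\phi$. By \cite[Lemma 12.5]{HS}, restated in \cite[Section 3]{ABPS}, there is a homomorphism $\Lambda:C\to\GL(V_\tau)$ with two properties. It sends an intertwiner between $\phi$ and $\phi\otimes\chi$ to one between $\tau$ and $\tau\otimes\chi$. On the center $\mu_n(\CC)$ it is the Kottwitz character of $D_n$. That character is faithful because $D_n$ is a division algebra, so $\Lambda(-1)=-1$. Now scale the twisting operators of $\phi$ to have determinant one, and apply $\Lambda$ to their commutation relations.
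\end{proof}

\section{LLC for $\Sp_{1,1}$}\label{main}

\subsection{The LLC for $\GSp_{1,1}$}\label{GT section}
Gan and Tantono \cite[Main Theorem and Section 7]{GT} construct a surjection $L:\Pi(\tG)\to\Phi(\tG)$ such that
\begin{equation}\label{twist}
L(\pi\otimes\chi)=L(\pi)\otimes\chi\quad\text{for every character $\chi$ of $F^\times$}.
\end{equation}
They describe the parameters $\tvp\in\Phi(\tG)$, viewed as representations on the symplectic space $\CC^4$, and the fibers $\Pi_{\tvp}(\tG)$ as follows. We label the cases as in \cite{Ch}.
\begin{itemize}
\item \textbf{Case I}: $\tvp$ is an orthogonal sum $\phi_1\oplus\phi_2$ of two inequivalent irreducible planes, with $\det\phi_1=\det\phi_2$. The fiber has two members,
\[
\pi_1=\theta(\tau_1^D\boxtimes\tau_2),\qquad\pi_2=\theta(\tau_2^D\boxtimes\tau_1),
\]
where $\tau_i\in\Pi(\GL_2(F))$ and $\tau_i^D\in\Pi(D^\times)$ have parameter $\phi_i$. We are in \textbf{Case I-(b)} if $\phi_2$ is a twist of $\phi_1$ by a character, and in \textbf{Case I-(a)} otherwise.
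\item \textbf{Case II}: $\tvp$ is an orthogonal sum $\phi_1\oplus\phi_2$ of two planes, where $\phi_1$ is irreducible and $\phi_2=\alpha\oplus\beta$ is a sum of characters with $\alpha\beta=\det\phi_1$. The fiber has one member.
\item \textbf{Case III}: $\tvp$ is irreducible. The fiber has one member $\pi$, and $\theta(\pi)=\tau\boxtimes\mu$, where $\tau\in\Pi(D_4^\times)$ has parameter $\tvp$ and $\mu$ is the similitude character of $\tvp$.
\end{itemize}

\subsection{Construction of $L$-packets}
Following \cite{Ch}, put $\cL(\sigma)=\std\circ L(\pi)$ for any $\pi\in\Pi(\tG)$ whose restriction contains $\sigma$. Such a $\pi$ is unique up to twisting, so $\cL$ is well defined by \eqref{twist}. Every $\vp\in\Phi(G)$ lifts to a parameter $\tvp$ with values in $\GSp_4(\CC)$ \cite[Th\'eor\`eme 8.1]{La}. The lift is relevant for $\tG$, because $\std$ matches the parabolic subgroups of the two dual groups. Any two lifts differ by a character. Hence $\cL:\Pi(G)\to\Phi(G)$ is surjective, and its fiber over $\vp$ is the finite set
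\begin{equation}\label{packet}
\Pi_\vp(G)=\bigcup_{\pi\in\Pi_{\tvp}(\tG)}\Pi_\pi(G).
\end{equation}

\subsection{Internal structure of $L$-packets}
Fix $\vp\in\Phi(G)$ and a lift $\tvp$. An element $s\in\Sp_4(\CC)$ lies in $S$ exactly when
\[
s\,\tvp(w)=\chi_s(w)\,\tvp(w)\,s\qquad(w\in\WD_F)
\]
for some character $\chi_s$. Comparing similitudes gives $\chi_s^2=1$. So $s\mapsto\chi_s$ is a homomorphism $S\to X$. Its kernel $S_0$ is the centralizer of $\tvp$ in $\Sp_4(\CC)$. This is closed and of finite index in $S$, so $S_0^\circ=S^\circ$, and $\chi_s$ is defined for $s\in\cS$.

\begin{thm}\label{main thm}
There is a bijection
\[
\Pi_\vp(G)\longrightarrow\Irr(\cS,\sgn),\qquad\sigma\mapsto\rho_\sigma,
\]
with the following properties.
\begin{itemize}
\item[(i)] In Cases I-(a), II and III, the group $\cS$ acts on each $\pi\in\Pi_{\tvp}(\tG)$, and as representations of $\cS\times G$,
\[
V_\pi\s\bigoplus_{\sigma\in\Pi_\pi(G)}\rho_\sigma\boxtimes\sigma .
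\]
\item[(ii)] In Case I-(b), we have $\Pi_{\pi_1}(G)=\Pi_{\pi_2}(G)=\Pi_\vp(G)$, and $\sigma$ occurs in each $\pi_i$ with multiplicity $\frac12\dim\rho_\sigma$. The group $\cS$ acts on $\pi_1\oplus\pi_2$, and as representations of $\cS\times G$,
\[
V_{\pi_1}\oplus V_{\pi_2}\s\bigoplus_{\sigma\in\Pi_\vp(G)}\rho_\sigma\boxtimes\sigma .
\]
\end{itemize}
In all cases, $s\in\cS$ acts by a twisting operator of degree $\chi_s$.
\end{thm}

This is the theorem of \cite[Section 7.3]{Ch}, together with the decomposition in (ii). Twisting operators commute with $G$, so the semi-direct product written there is the direct product $\cS\times G$.

\subsection{Proof of Theorem \ref{main thm}}
Let $\cU$ be the set of irreducible $\tvp$-stable subspaces of $\CC^4$ on which the symplectic form is non-degenerate. If $U_i$ denotes the space of $\phi_i$, then $\cU$ is $\{U_1,U_2\}$ in Case I, $\{U_1\}$ in Case II and $\{\CC^4\}$ in Case III. So we may write
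\[
\Pi_{\tvp}(\tG)=\{\pi_U:U\in\cU\},
\]
with $\pi_{U_i}=\pi_i$ in Case I. Let $\phi_U$ be the representation of $\WD_F$ on $U$.

By Schur's lemma, $S_0$ is $\{\pm1\}\times\{\pm1\}$ in Case I and $\{\pm1\}$ in Case III. In Case II it is the product of $\{\pm1\}$ with the centralizer of $\alpha\oplus\beta$ in $\SL(U_2)$. That centralizer is a torus or all of $\SL(U_2)$, so it is connected. In every case, then, $S^\circ$ acts trivially on each $U\in\cU$, and
\[
\cS_0:=S_0/S^\circ=\{\pm1\}^{\cU}
\]
is a normal subgroup of $\cS$ containing $-1$ diagonally. Let $\epsilon_U$ be the character by which $\cS_0$ acts on $U$. Since $|\cU|\le2$,
\begin{equation}\label{odd}
\text{the $\epsilon_U$ are exactly the characters of $\cS_0$ which are non-trivial on $-1$.}
\end{equation}
The group $\cS$ permutes $\cU$, and conjugation by $s$ carries $\epsilon_U$ to $\epsilon_{sU}$. Thus $U$ and $\epsilon_U$ have the same stabilizer $\cS_U$.

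\begin{lm}\label{permute}
Let $U,U'\in\cU$, and let $\chi$ be a character of $F^\times$. Then $\pi_U\otimes\chi\s\pi_{U'}$ if and only if some $s\in\cS$ satisfies $\chi_s=\chi$ and $sU=U'$.
\end{lm}
\begin{proof}
We first show that $\pi_U\otimes\chi_s\s\pi_{sU}$ for $s\in S$. By \eqref{twist}, $\pi_U\otimes\chi_s$ has parameter $\tvp$. This settles Cases II and III. In Case I write $\pi_U=\theta(\tau_U)$, where the two factors of $\tau_U$ have parameters $\phi_U$ and $\phi_{U^\perp}$. The element $s$ gives $\phi_{sU}\s\phi_U\otimes\chi_s$, and likewise for $U^\perp$. Hence $\tau_{sU}\s\tau_U\otimes\chi_s$. The operator $M_{\chi_s}$ gives $\Omega_H\otimes\chi_s\s\Omega_H$, so $(\pi_U\otimes\chi_s)\boxtimes\tau_{sU}$ is a quotient of $\Omega_H$. Therefore $\pi_U\otimes\chi_s\s\theta(\tau_{sU})=\pi_{sU}$.

Conversely, suppose that $\pi_U\otimes\chi\s\pi_{U'}$. By \eqref{twist}, some $s\in\GSp_4(\CC)$ conjugates $\tvp$ to $\tvp\otimes\chi$, and we may scale $s$ to lie in $\Sp_4(\CC)$. Then $s\in S$ and $\chi_s=\chi$. The first part gives $\pi_{sU}\s\pi_{U'}$, so $sU=U'$.
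\end{proof}

\begin{pro}\label{key}
For each $U\in\cU$, the group $\cS_U$ acts on $\pi_U$, with $s$ acting by a twisting operator of degree $\chi_s$, in such a way that
\[
V_{\pi_U}\s\bigoplus_{\xi\in\Irr(\cS_U,\epsilon_U)}\xi\boxtimes\sigma_\xi
\]
for a bijection $\xi\mapsto\sigma_\xi$ from $\Irr(\cS_U,\epsilon_U)$ onto $\Pi_{\pi_U}(G)$.
\end{pro}
\begin{proof}
Put $I=I(\pi_U)$. By Lemma \ref{permute}, $s\mapsto\chi_s$ induces an isomorphism $\cS_U/\cS_0\s I$. For $s\in\cS_U$, the restriction $s|_U$ is a twisting operator of degree $\chi_s$ for $\phi_U$. In particular $I\subset I(\phi_U)$. In the same way, twisting by $I$ preserves the class of the representation on $U^\perp$. We claim that
\begin{equation}\label{signs}
c_{\pi_U}=c_{\phi_U}\quad\text{on }I.
\end{equation}
In Case II, the group $I$ preserves $\{\alpha,\beta\}$. So $|I|\le2$, and both sides equal $1$. In Case I, say with $U=U_1$, we apply \eqref{theta}, \eqref{whittaker} and Proposition \ref{division} in turn to get
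\[
c_{\pi_1}=c_{\tau_1^D}\,c_{\tau_2}=c_{\tau_1^D}=c_{\phi_1}\quad\text{on }I.
\]
In Case III, every $\chi\in X$ is trivial on the factor $F^\times$ of $\GSO^*_{3,0}(F)$, so $\tau\boxtimes\mu$ and $\tau$ have the same twisting operators. Then \eqref{theta} and Proposition \ref{division} give $c_\pi=c_\tau=c_{\tvp}$ on $I$. This proves \eqref{signs}.

Let $B$ be the quotient of the group algebra $\CC[\cS_U]$ by the relations $z=\epsilon_U(z)$ for $z\in\cS_0$. Its simple modules are the members of $\Irr(\cS_U,\epsilon_U)$, and its dimension is at most $[\cS_U:\cS_0]=|I|$. The map $s\mapsto s|_U$ induces a surjection $B\to A_I(\phi_U)$. The target has dimension $|I|$, so this is an isomorphism. By \eqref{signs} and Lemma \ref{algebra}, we obtain degree-preserving isomorphisms
\[
B\s A_I(\phi_U)\s A_I(\pi_U).
\]
The proposition now follows from Lemma \ref{commutant}.
\end{proof}

We now finish the proof of the theorem. The action of $\cS$ on $\cU$ is non-trivial exactly in Case I-(b). Indeed, if $sU_1=U_2$, then $\phi_2\s\phi_1\otimes\chi_s$. Conversely, let $a:U_1\to U_2$ be an isomorphism from $\phi_1\otimes\chi$ to $\phi_2$. Comparing determinants gives $\chi^2=1$. As the $U_i$ are planes, we can scale $a$ to preserve the symplectic forms. Then $a\oplus a^{-1}$ lies in $S$ and interchanges $U_1$ and $U_2$.

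Suppose that the action is trivial, so that $\cS_U=\cS$ for all $U$. By Lemma \ref{permute}, distinct $\pi_U$ are not twists of each other, so the union \eqref{packet} is disjoint. The subgroup $\cS_0$ is central, so \eqref{odd} gives
\[
\Irr(\cS,\sgn)=\bigsqcup_{U\in\cU}\Irr(\cS,\epsilon_U).
\]
Proposition \ref{key} now gives the bijection and (i).

Suppose instead that some $t\in\cS$ interchanges $U_1$ and $U_2$. Then $\pi_2\s\pi_1\otimes\chi_t$ by Lemma \ref{permute}, so $\pi_1|_G\s\pi_2|_G$. The characters in \eqref{odd} form one orbit, and the stabilizer $\cS_1$ of $\epsilon_{U_1}$ has index two in $\cS$. By Clifford's theorem, induction is a bijection
\[
\Irr(\cS_1,\epsilon_{U_1})\longrightarrow\Irr(\cS,\sgn).
\]
For $\sigma=\sigma_\xi$ as in Proposition \ref{key}, put $\rho_\sigma=\Ind_{\cS_1}^{\cS}\xi$. This defines the required bijection, and the multiplicity of $\sigma$ in $\pi_i$ is $\dim\xi=\frac12\dim\rho_\sigma$. Finally, let $\tG$ act on $\CC[\cS]\otimes_{\CC[\cS_1]}V_{\pi_1}$ by
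\[
g(s\otimes v)=\chi_s(g)\,s\otimes\pi_1(g)v .
\]
This is well defined because each $s\in\cS_1$ acts on $V_{\pi_1}$ with degree $\chi_s$. The resulting representation of $\tG$ is $\pi_1\oplus(\pi_1\otimes\chi_t)\s\pi_1\oplus\pi_2$, and each $s\in\cS$ acts on it with degree $\chi_s$. Inducing the decomposition in Proposition \ref{key} gives the one in (ii). \qed

\begin{rem}
The only choice made is the isomorphism of Lemma \ref{algebra}, which is unique up to a character of $I$. In Cases I and III it can be fixed through the theta correspondence, as in \cite{Ch}, once $\Lambda$ and a Whittaker datum for $\GL_2$ are given. Let $s\in\cS_U$ act on the theta partner $\tau_U$ of $\pi_U$ by an operator $T'(s)$. On the division algebra factor, take $\Lambda(s|_U)$. On the other factor, take the Whittaker-normalized operator of degree $\chi_s$ in Case I, and the identity in Case III. If $f:\Omega_H\to\pi_U\boxtimes\tau_U$ is the quotient map, there is a unique twisting operator $T(s)$ of $\pi_U$, of degree $\chi_s$, with $(T(s)\otimes T'(s))f=fM_{\chi_s}$. By uniqueness, $T$ is a homomorphism extending $\epsilon_U$, so it induces an isomorphism $B\s A_I(\pi_U)$.
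\end{rem}

\appendix

\section{The signs for division algebras}\label{app}

The proof of \cite[Lemma 12.5]{HS} uses endoscopic transfer and global arguments. We record two ways to reach Proposition \ref{division} without that lemma.

\subsection{The quaternion case}
For $n=2$ the result goes back to \cite{LL}. The following proof is elementary, and makes Cases I and II of the theorem independent of \cite{HS}. It combines twisted traces, as in \cite{LL}, with the signs of self-duality studied in \cite{PR}. We must show that $c_\phi(\chi,\eta)=c_\tau(\chi,\eta)$ for distinct non-trivial $\chi,\eta\in I(\tau)$. We show that both equal $-1$.

A twisting operator of $\phi$ of non-trivial degree is conjugate to its negative, so it has trace zero. Two commuting invertible $2\times2$ matrices of trace zero are proportional. Hence $c_\phi(\chi,\eta)=-1$.

Each $g\in D^\times$ is conjugate to its image $\bar g$ under the main involution. So $g\mapsto{}^t\tau(\bar g)$ has the same character as the finite-dimensional representation $\tau$. This gives a trace-preserving anti-automorphism $*$ of $\End(V_\tau)$ with $\tau(g)^*=\tau(\bar g)$. It preserves degrees, so $T_\chi^*=e(\chi)T_\chi$ for a scalar $e(\chi)$.

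Put $\Theta(g)=\tr(T_\chi\tau(g))$, so that $\Theta(hgh^{-1})=\chi(\Nrd h)\Theta(g)$. The $\tau(g)$ span $\End(V_\tau)$, so we can fix $g$ with $\Theta(g)\ne0$. Then $\chi\circ\Nrd$ is trivial on the centralizer of $g$. As $\chi\neq1$, the field $E=F(g)$ is quadratic and $\ker\chi=N_{E/F}E^\times$. Choose $j\in D^\times$ with $jgj^{-1}=\bar g$. Then $\Nrd j=-j^2$, and $j^2\in F^\times$ is not a norm from $E$, since $D$ is not split. Applying $*$ inside the trace gives
\[
\Theta(g)=e(\chi)\Theta(\bar g)=e(\chi)\chi(-j^2)\Theta(g),
\]
so $e(\chi)=-\chi(-1)$. The same holds for $\eta$ and $\chi\eta$, whence $e(\chi\eta)=-e(\chi)e(\eta)$. Since
\[
e(\chi\eta)\,T_\chi T_\eta=(T_\chi T_\eta)^*=e(\chi)e(\eta)\,T_\eta T_\chi ,
\]
we conclude that $c_\tau(\chi,\eta)=-1$. \qed

\subsection{The Lubin--Tate tower}
For both $n=2$ and $n=4$, Proposition \ref{division} is also a third application of Lemma \ref{mult one}. The Lubin--Tate tower has been used in a similar way to compare other invariants of $\tau$ and $\phi$; see \cite{Mi} and \cite{RXu}.

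Let $\varpi$ be a uniformizer of $F$, and put $J=\GL_n(F)\times D_n^\times\times W_F$. Let $\Omega$ be the compactly supported cohomology in degree $n-1$ of the geometric Lubin--Tate tower of height $n$, taken modulo $\varpi^{\ZZ}\subset D_n^\times$, with coefficients in $\overline{\QQ}_\ell\s\CC$ for a prime $\ell\neq p$. We quote two facts.
\begin{itemize}
\item[(a)] There is a $J$-equivariant determinant map from the tower of height $n$ to the tower of height one. The geometric points of the latter at level $m\ge1$ form a torsor under $F^\times/(1+\varpi^m\mathcal O_F)$. The three factors of $J$ act on it through the determinant, the reduced norm and the reciprocity map, or their inverses, according to convention (see \cite{St, BW}).
\item[(b)] Suppose that $\tau\in\Pi(D_n^\times)$ is trivial on $\varpi$ and has parameter $\phi=r\boxtimes\Sym^{d-1}$. Then the $\tau$-isotypic summand of $\Omega$ is an irreducible representation $\pi\boxtimes\tau\boxtimes r'$. Up to contragredients and unramified twists, $\pi$ is the Jacquet--Langlands transfer of $\tau$, and $r'$ is $r$ (\cite{HT, Boy}; see \cite[Th\'eor\`eme 4.1.2]{Dat}).
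\end{itemize}
After an unramified twist, any $\tau$ is trivial on $\varpi$. Since $\Nrd(\varpi)=\varpi^n$ is a square, (a) gives an equivariant locally constant function with values in $F^\times/(F^\times)^2$ on the quotient tower, at all large levels. Composing it with $\chi\in X$ and multiplying cohomology classes by the result, we get commuting twisting operators $M_\chi$ on $\Omega$. By (b) and Lemma \ref{mult one}, $c_\pi c_\tau c_{r'}=1$ on $I(\tau)=I(\pi)=I(r')$. Now $c_\pi=1$ by \eqref{whittaker}, and $c_{r'}=c_r=c_\phi$. Hence $c_\tau=c_\phi$. \qed

\begin{thebibliography}{ABPS}

\bibitem[AP]{AP} J. D. Adler and D. Prasad, \emph{Multiplicity upon restriction to the derived subgroup}, Pacific J. Math. \textbf{301} (2019); arXiv:1806.03635.

\bibitem[Ar1]{A06} J. Arthur, \emph{A note on $L$-packets}, Pure Appl. Math. Q. \textbf{2} (2006), 199--217.

\bibitem[Ar2]{A13} J. Arthur, \emph{The endoscopic classification of representations: orthogonal and symplectic groups}, Amer. Math. Soc. Colloq. Publ. \textbf{61}, 2013.

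\bibitem[ABPS]{ABPS} A.-M. Aubert, P. Baum, R. Plymen and M. Solleveld, \emph{The local Langlands correspondence for inner forms of $\SL_n$}, Res. Math. Sci. \textbf{3} (2016); arXiv:1305.2638.

\bibitem[BW]{BW} M. Boyarchenko and J. Weinstein, \emph{Maximal varieties and the local Langlands correspondence for $\GL(n)$}, J. Amer. Math. Soc. \textbf{29} (2016), 177--236.

\bibitem[Bo]{Boy} P. Boyer, \emph{Monodromie du faisceau pervers des cycles \'evanescents de quelques vari\'et\'es de Shimura simples}, Invent. Math. \textbf{177} (2009), 239--280.

\bibitem[Ch1]{Ch} K. Choiy, \emph{The local Langlands conjecture for the $p$-adic inner form of $\Sp_4$}, Int. Math. Res. Not. (2017); arXiv:1510.00900.

\bibitem[Ch2]{Ch2} K. Choiy, \emph{On multiplicity in restriction of tempered representations of $p$-adic groups}, Math. Z. \textbf{291} (2019), 449--471.

\bibitem[Da]{Dat} J.-F. Dat, \emph{Th\'eorie de Lubin--Tate non-ab\'elienne et repr\'esentations elliptiques}, Invent. Math. \textbf{169} (2007), 75--152; arXiv:math/0604020.

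\bibitem[GTak]{GTak} W. T. Gan and S. Takeda, \emph{The local Langlands conjecture for $\Sp(4)$}, Int. Math. Res. Not. (2010), 2987--3038.

\bibitem[GTan]{GT} W. T. Gan and W. Tantono, \emph{The local Langlands conjecture for $\GSp(4)$, II: the case of inner forms}, Amer. J. Math. \textbf{136} (2014), 761--805.

\bibitem[GK]{GK} S. S. Gelbart and A. W. Knapp, \emph{$L$-indistinguishability and $R$ groups for the special linear group}, Adv. Math. \textbf{43} (1982), 101--121.

\bibitem[HT]{HT} M. Harris and R. Taylor, \emph{The geometry and cohomology of some simple Shimura varieties}, Ann. of Math. Stud. \textbf{151}, 2001.

\bibitem[He]{He} G. Henniart, \emph{Une preuve simple des conjectures de Langlands pour $\GL(n)$ sur un corps $p$-adique}, Invent. Math. \textbf{139} (2000), 439--455.

\bibitem[HS]{HS} K. Hiraga and H. Saito, \emph{On $L$-packets for inner forms of $\SL_n$}, Mem. Amer. Math. Soc. \textbf{215} (2012), no.~1013.

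\bibitem[La]{La} J.-P. Labesse, \emph{Cohomologie, $L$-groupes et fonctorialit\'e}, Compositio Math. \textbf{55} (1985), 163--184.

\bibitem[LL]{LL} J.-P. Labesse and R. P. Langlands, \emph{$L$-indistinguishability for $\SL(2)$}, Canad. J. Math. \textbf{31} (1979), 726--785.

\bibitem[Mi]{Mi} Y. Mieda, \emph{Parity of the Langlands parameters of conjugate self-dual representations of $\GL(n)$ and the local Jacquet--Langlands correspondence}, J. Inst. Math. Jussieu \textbf{19} (2020).

\bibitem[PR]{PR} D. Prasad and D. Ramakrishnan, \emph{Self-dual representations of division algebras and Weil groups: a contrast}, Amer. J. Math. \textbf{134} (2012).

\bibitem[St]{St} M. Strauch, \emph{Geometrically connected components of Lubin--Tate deformation spaces with level structures}, Pure Appl. Math. Q. \textbf{4} (2008); arXiv:math/0611121.

\bibitem[Ta]{Ta} M. Tadi\'c, \emph{Notes on representations of non-archimedean $\SL(n)$}, Pacific J. Math. \textbf{152} (1992), 375--396.

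\bibitem[XuB]{Xu} B. Xu, \emph{On a lifting problem of $L$-packets}, Compos. Math. \textbf{152} (2016), 1800--1850.

\bibitem[XuR]{RXu} R. Xu, \emph{Brauer classes of representations of division algebras and their Langlands parameters}, preprint (2026), arXiv:2611.33116.

\end{thebibliography}

\end{document}
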